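\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand\dd{\mathrm{d}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cI{\mathcal{I}}
\newcommand\cE{\mathcal{E}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tRe}{Re}
\DeclareMathOperator{\tIm}{Im}
\DeclareMathOperator{\diag}{diag}

\title{An infinite product for the matrix Wiener--Hopf factorisation, and stable processes with state-dependent killing}
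\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the Wiener--Hopf factors for a class of Markov additive processes with two-sided jumps which is closed under phase-dependent killing. They are ordered infinite products over the zeros and poles of the matrix exponent, and each term is computed from its predecessors by linear algebra. This extends the product formula for meromorphic Lévy processes to non-commuting matrices. The class contains the Lamperti--Kiu transform of a stable process killed at any rate that preserves self-similarity, whose factorisation was left open by van Schaik, Watson and Xu. The same product, taken in a Hilbert space, gives the Green function of an isotropic stable process in a truncated cone of arbitrary cross-section.

\medskip
{\small\noindent\emph{2020 Mathematics Subject Classification.} 60G51, 60G52, 47A68, 60G40.}
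\end{abstract}

\section{Introduction}

Let $X$ be a strictly stable process of index $\alpha\in(0,2)$ which jumps in both directions, and kill it at rate $\omega(X_t)$, where
\begin{equation}\label{e:omega}
  \omega(x)=\begin{cases} k_+x^{-\alpha}, & x>0,\\ k_-|x|^{-\alpha}, & x<0,\end{cases}
\end{equation}
and $k_\pm\ge0$ are not both zero. The killed process is self-similar. Its logarithmic modulus and its sign form, after a time change, a Markov additive process (MAP) $(\xi,J)$, which is killed at rate $k_\pm$ in the phase $\pm$. The matrix exponent $F$ of this MAP, like that of any irreducible MAP, has a Wiener--Hopf factorisation
\begin{equation}\label{e:WH}
  -\Delta F(z)=\hat\kappa(z)^\top\Delta\,\kappa(-z),\qquad z\in i\RR.
\end{equation}
Here $\kappa$ and $\hat\kappa$ are the Laplace exponents of the ladder height processes, and $\Delta$ is the diagonal matrix of stationary weights of $J$. The function $\kappa(-z)^{-1}\kappa(0)$ determines the law of the supremum of $\xi$, and those of its overshoot and phase at first passage. Our aim is to compute this function.

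Van Schaik, Watson and Xu \cite{SWX} studied an optimal stopping problem for this model, with $k_+=0$, by erasing the negative part of the path and so reducing it to a scalar problem. In their last section they name the factorisation \eqref{e:WH} with phase-dependent killing as the first obstacle to going further. The difficulty is general. A scalar factorisation is found by taking a logarithm, and this is of no use when the matrices $F(z)$ do not commute.

We solve the problem for a class of MAPs which we call \emph{reversible meromorphic} (Definition~\ref{d:map}). It includes every regime-switching model in which meromorphic Lévy processes, in the sense of \cite{KKP}, are modulated by a finite reversible chain and killed at phase-dependent rates. In outline, the result is the following.

\begin{theorem}\label{t:main}
Let $(\xi,J)$ be a reversible meromorphic MAP which does not have two phases of bounded variation with drifts of strictly opposite signs. All poles of $F$ and $F^{-1}$ are real. Let $0<t_1<t_2<\cdots$ tend to infinity and include all the positive ones.
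\begin{enumerate}
\item There are projections $P_1,P_2,\dots$, given by an explicit recursion, such that
\[
  \kappa(-z)^{-1}\kappa(0)=B_1(z)B_2(z)B_3(z)\cdots,\qquad
  B_n(z)=I-P_n+\frac{1-z/t_{n+1}}{1-z/t_n}\,P_n .
\]
\item This applies to the stable process killed at rate \eqref{e:omega}, for every index, every asymmetry and all $k_\pm$.
\item Let an isotropic stable process in $\RR^d$, $d\ge2$, be killed on leaving an open cone, and at a rate $k(x/|x|)|x|^{-\alpha}$ inside it. Then $F$ is operator-valued. The same recursion produces projections of finite rank, and the product converges and gives the Green function of the part of the cone inside the unit ball.
\end{enumerate}
\end{theorem}

To describe the recursion, put $H_n=B_1\cdots B_{n-1}$. The range of $P_n$ is the kernel of $FH_n$ at $t_n$, and $P_n$ is orthogonal for the symmetric form $H_n(x)^\top\Delta F(x)H_n(x)$, in the limit $x\uparrow t_{n+1}$. Each step thus uses only the behaviour of $F$ at two points. No integral equation or infinite linear system has to be solved. The precise statements are Theorems~\ref{t:map} and~\ref{t:cone}, and Remark~\ref{r:sharp} shows that the condition on the drifts cannot be omitted.

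With one phase, $P_n$ is $1$ at a zero and $0$ at a pole, and we recover the formula of Kuznetsov \cite{Ku} and Kuznetsov, Kyprianou and Pardo \cite{KKP}. That formula goes back to Rogers' work on completely monotone jumps \cite{Ro83}, developed by Kwaśnicki \cite{Kw}, and to the product representation of scalar meromorphic Herglotz functions \cite{Le}. With several phases, $\kappa$ can be computed from finitely many roots when the jumps are of phase type or one-sided \cite{Ro94,As,JP,DIKM}. Outside such cases, the principal known example is the deep factorisation of the unkilled stable process \cite{Ky,KRS}. Döring, Trottner and Watson \cite{DTW} point out this scarcity, and construct further examples by prescribing the factors. In higher dimensions, the radial factorisation of the free isotropic process is in \cite{KRSa}. Stable processes in cones and their ladder MAPs are studied in \cite{BB,KRSb}, but we know of no earlier formula for the factors there.

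Cancelling singularities one at a time by elementary factors is a familiar technique for rational matrices; see the survey \cite{KAMR}. With infinitely many singularities, the zeros and poles determine a factor only up to an entire invertible matrix function, and one needs a rule which makes the procedure converge to the right limit. Our rule is chosen so that a Herglotz property survives each step, in the spirit of Schur's algorithm and Potapov's products \cite{Po}; for a scalar relative, see \cite{HW}. Positivity of the real part, the classical source of existence theorems for factorisations \cite{GK}, then gives bounds which are uniform in the number of steps.

Section~\ref{s:rogers} introduces the processes and shows that their exponents share one analytic property. In Section~\ref{s:product} we construct the product for any function with that property and study its limits. Section~\ref{s:ident} identifies the limit probabilistically and proves the main results. Section~\ref{s:stop} returns to the stopping problem of \cite{SWX} and explains why one of the formulas there needs to be amended.

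\section{Rogers functions and the exponents of killed processes}\label{s:rogers}

The property in question is that the exponent, suitably symmetrised and divided by $z$, is a Herglotz function. We define it first and then verify it for each family of processes.

Let $\cH$ be the complexification of a separable real Hilbert space, with inner product linear in the first argument. For a bounded operator $T$, write $T^\top$ for the complex conjugate of $T^*$, and put $\tRe T=(T+T^*)/2$ and $\tIm T=(T-T^*)/2i$. The inverses of $T^\top$ and $T^*$ are written $T^{-\top}$ and $T^{-*}$.

A \emph{Herglotz function} will mean a holomorphic operator-valued function $Q$ on $\CC\setminus\RR$ with $Q(z)^\top=Q(z)$, $Q(\bar z)=Q(z)^*$, and $\tIm Q(z)\ge0$ for $\tIm z>0$. The following facts come from the integral representation of the scalar functions $\ip{Q(z)a}{a}$; see \cite{GT} and \cite[Chapter~6]{SSV}.
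\begin{enumerate}[label=(H\arabic*)]
\item $Q$ is self-adjoint and non-decreasing on any real interval across which it is holomorphic. A pole $t$ is simple, its principal part is $C/(t-z)$ with $C\ge0$, and subtracting this leaves a Herglotz function.
\item $\|Q(z)\|\le c\,\|Q(i)\|(1+|z|^2)/|\tIm z|$ for an absolute constant $c$.
\item If $Q$ is holomorphic and positive on $(-\epsilon,\epsilon)$, then $\frac13Q(0)\le Q(x)\le3Q(0)$ for $|x|\le\epsilon/2$. Indeed, $\ip{Q(x)a}{a}$ is a complete Bernstein function of $(\epsilon+x)/(\epsilon-x)$, and so is non-decreasing and concave in that variable.
\end{enumerate}

We borrow the following name from the scalar theory \cite{Kw}.

\begin{definition}\label{d:rogers}
A \emph{meromorphic Rogers function} is a function
\[
  A(z)=A_0-zM(z),
\]
where $A_0$ is real, positive and invertible, and $M$ is a Herglotz function with compact values. We require that $M$ extend meromorphically to a neighbourhood of $[0,\infty)$, with residues of finite rank and no pole at $0$.
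\end{definition}

\begin{lemma}\label{l:basic}
Such a function is invertible off the real axis, and $-A(z)/z$ and $zA(z)^{-1}$ are Herglotz functions. The inverse $A^{-1}$ is meromorphic near $[0,\infty)$, and all poles of $A$ and $A^{-1}$ there are simple.
\end{lemma}
\begin{proof}
For $\tIm z>0$ we have $\tIm(-A(z)/z)\ge A_0\tIm z/|z|^2$, which gives invertibility. If $Q$ is an invertible Herglotz function, so is $-Q^{-1}$. The remaining claims follow from the meromorphic Fredholm theorem \cite[Theorem~XIII.13]{RS} and (H1).
\end{proof}

Now let $(\xi,J)$ be a MAP with phases $1,\dots,N$. In phase $i$, the process $\xi$ moves as a Lévy process $\xi^{(i)}$ with Gaussian coefficient $\sigma_i$, and is killed at rate $k_i$. The phase changes to $j$ at rate $q_{ij}$, and $\xi$ may jump at the same moment. The exponent $F$ is defined by
\[
  (e^{tF(z)})_{ij}=\EE_{0,i}[e^{z\xi_t};J_t=j].
\]
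We write $\nu_{ij}(x)\,\dd x$, $x\ne0$, for the rate in phase $i$ of jumps of size $\dd x$ which end in phase $j$. In particular, $\nu_{ii}$ is the Lévy density of $\xi^{(i)}$. Changes of phase without a jump are allowed.

\begin{definition}\label{d:map}
The MAP is \emph{reversible meromorphic} if the following hold.
\begin{enumerate}
\item The rates $q_{ij}$ are irreducible, $\varpi_iq_{ij}=\varpi_jq_{ji}$ for some weights $\varpi_i>0$, and some $k_i$ is positive.
\item With $\Delta=\diag(\varpi_i)$, we have
\[
  \Delta\nu(x)=\sum_m e^{-\beta_mx}C_m,\qquad
  \Delta\nu(-x)=\int e^{-sx}\,\hat C(\dd s),\qquad x>0.
\]
Here the $\beta_m>0$ have no finite accumulation point, the measure $\hat C$ is carried by $[s_0,\infty)$ for some $s_0>0$, and the $C_m$ and the values of $\hat C$ are real symmetric positive semidefinite matrices.
\end{enumerate}
\end{definition}

If $\xi$ does not jump at changes of phase, then $\nu$ is diagonal and (ii) is a condition on each $\xi^{(i)}$ separately. Reversibility is automatic when $N=2$.

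\begin{lemma}\label{l:map}
For a reversible meromorphic MAP, $A=-\Delta F$ extends to a meromorphic Rogers function on $\cH=\CC^N$.
\end{lemma}
\begin{proof}
The matrix $A_0=-\Delta F(0)$ is symmetric. Its quadratic form is
\[
  \sum_i\varpi_ik_i|a_i|^2+\frac12\sum_{i\ne j}\varpi_iq_{ij}|a_i-a_j|^2,
\]
which is positive definite by irreducibility. The entries of $\nu$ decay exponentially, so $\int x^2\nu(x)\,\dd x$ is finite. Integrating $e^{zx}-1-zx$ against $\Delta\nu$ gives $A(z)=A_0-zM(z)$, with
\begin{equation}\label{e:M}
  M(z)=\Delta F'(0)+\frac z2\diag(\varpi_i\sigma_i^2)
  +\sum_m\frac{z\,C_m}{\beta_m^2(\beta_m-z)}+\int\frac{z\,\hat C(\dd s)}{s^2(s+z)} .
\end{equation}
The off-diagonal entries of $\Delta F'(0)$ are $\varpi_i\int x\nu_{ij}(x)\,\dd x$, so this matrix is real and symmetric. Every other term is a Herglotz function.
\end{proof}

Let $X$ be the stable process of the introduction, with Lévy density $c_\pm|x|^{-1-\alpha}$ for $\pm x>0$, where $c_\pm>0$. Its Lamperti--Kiu transform $(\xi,J)$ is the pair $(\log|X|,\operatorname{sgn}X)$ run on the clock $\int_0^t|X_u|^{-\alpha}\,\dd u$; see \cite{CPR}. On this clock, the rate \eqref{e:omega} becomes $k_J$.

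\begin{lemma}\label{l:stable}
This MAP is reversible meromorphic. Its components have unbounded variation if $\alpha\ge1$, and bounded variation with zero drift if $\alpha<1$.
\end{lemma}
\begin{proof}
Order the phases as $(+,-)$. We have $q_{+-}=c_-/\alpha$ and $q_{-+}=c_+/\alpha$, so we may take $\Delta=\diag(c_+,c_-)$. A jump of $\xi$ of size $x$ is a jump of $X$ from $\pm1$ to $e^x$ or $-e^x$. Write $\ell_\pm(x)=e^x|e^x\mp1|^{-1-\alpha}$. Then
\[
  \nu(x)=\begin{pmatrix}c_+\ell_+&c_-\ell_-\\c_+\ell_-&c_-\ell_+\end{pmatrix}\ \text{ for }x>0,
  \qquad
  \nu(x)=\begin{pmatrix}c_-\ell_+&c_-\ell_-\\c_+\ell_-&c_+\ell_+\end{pmatrix}\ \text{ for }x<0.
\]
Let $u_m=(c_+,(-1)^mc_-)^\top$ and $v_m=(1,(-1)^m)^\top$. For $x>0$, the binomial series gives
\begin{align*}
  \Delta\nu(x)&=\sum_{m\ge0}\binom{\alpha+m}{m}e^{-(\alpha+m)x}\,u_mu_m^\top,\\
  \Delta\nu(-x)&=c_+c_-\sum_{m\ge0}\binom{\alpha+m}{m}e^{-(1+m)x}\,v_mv_m^\top .
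\end{align*}
The last claim holds because $\ell_+(x)\sim|x|^{-1-\alpha}$ at $0$, and $X$ is the sum of its jumps when $\alpha<1$.
\end{proof}

For reference, let $\rho=1-\hat\rho$ be the positivity parameter, and normalise $X$ as in \cite{SWX}. Then $F=F^0-\diag(k_+,k_-)$, where \cite{CPR,Ky}
\begin{equation}\label{e:F0}
  F^0(z)=\frac{\Gamma(\alpha-z)\Gamma(1+z)}{\pi}
  \begin{pmatrix}-\sin\pi(\alpha\hat\rho-z)&\sin\pi\alpha\hat\rho\\ \sin\pi\alpha\rho&-\sin\pi(\alpha\rho-z)\end{pmatrix}.
\end{equation}
The $t_n$ in Theorem~\ref{t:main} may be taken to be the points $\alpha,\alpha+1,\dots$ together with the positive roots of $\det F$.

Finally, let $d\ge2$ and consider the stable process in $\RR^d$ with characteristic exponent $|\cdot|^\alpha$. Let $\Omega$ be a non-empty open subset of the unit sphere, and let $k\colon\Omega\to[0,\infty)$ be Borel and locally bounded. We kill the process when it leaves the cone over $\Omega$, and at rate $k(x/|x|)|x|^{-\alpha}$ inside it. Denote by $\cE$ the resulting Dirichlet form.

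For $l\ge0$, let $\mu_l=l+(d-\alpha)/2$ and
\[
  \lambda_l(z)=2^\alpha\,
  \frac{\Gamma\bigl(\frac{\mu_l+\alpha-z}2\bigr)\Gamma\bigl(\frac{\mu_l+\alpha+z}2\bigr)}
       {\Gamma\bigl(\frac{\mu_l-z}2\bigr)\Gamma\bigl(\frac{\mu_l+z}2\bigr)} .
\]
Write $a_l$ for the projection of a function $a$ onto the spherical harmonics of degree $l$. We define both a space $\cH$ and a function $A$ by
\begin{equation}\label{e:Acone}
  \ip{A(z)a}{b}=\sum_{l\ge0}\lambda_l(z)(a_l,b_l)_{L^2}+\int_\Omega k\,a\bar b,
  \qquad a,b\in C_c^\infty(\Omega).
\end{equation}
Namely, $\cH$ is the completion of $C_c^\infty(\Omega)$ for the inner product given by the right-hand side at $z=0$. Thus $A(0)=I$.

Let $u$ be smooth with compact support in the cone. Write
\[
  u(x)=|x|^{(\alpha-d)/2}f(\log|x|,x/|x|),\qquad \hat f(z)=\int e^{-zs}f(s,\cdot)\,\dd s.
\]
The diagonalisation of the fractional Laplacian by the Mellin transform and spherical harmonics \cite{Ya,DG} states that
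\begin{equation}\label{e:mellin}
  \cE(u,u)=\frac1{2\pi}\int_\RR\ip{A(iy)\hat f(iy)}{\hat f(iy)}\,\dd y .
\end{equation}
So $-A$ is the exponent of the Lamperti--Kiu MAP, written as a form and centred at its point of symmetry $(\alpha-d)/2$.

\begin{lemma}\label{l:cone}
The function \eqref{e:Acone} is a meromorphic Rogers function, and $A(-z)=A(z)$.
\end{lemma}
\begin{proof}
By Euler's product,
\[
  \frac{\lambda_l(z)}{\lambda_l(0)}=\prod_{n\ge0}\frac{1-z^2/(\mu_l+2n)^2}{1-z^2/(\mu_l+\alpha+2n)^2}.
\]
Since $0<\alpha<2$, the zeros and poles of $-\lambda_l(z)/z$ interlace, and its residue at $0$ is negative. It is therefore a limit of rational Herglotz functions. By (H1), $m_l(z)=(1-\lambda_l(z)/\lambda_l(0))/z$ is a Herglotz function. The product also shows that $m_l\to0$ locally uniformly on $\CC$ as $l\to\infty$.

Define $E_l$ by $\ip{E_la}{b}=\lambda_l(0)(a_l,b_l)_{L^2}$. These operators are real, positive and of finite rank, and $\sum_lE_l\le I$. Hence $M=\sum_lm_lE_l$ converges locally uniformly in norm and has the properties in Definition~\ref{d:rogers}, and $A(z)=I-zM(z)$.
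\end{proof}

\section{A product formula for Rogers functions}\label{s:product}

This section is purely analytic. Fix a meromorphic Rogers function $A$, and a sequence $0<t_1<t_2<\cdots$ which tends to infinity and contains every positive pole of $A$ and of $A^{-1}$. A point may be a pole of both. Removable singularities are always regarded as removed.

\subsection{Construction of the projections}

Start from $H_1=I$. Given $H_n$, put
\[
  G_n=AH_n,\qquad S_n=H_n^\top AH_n,\qquad \cK_n=\ker G_n(t_n).
\]
Let $V_n$ be the inclusion of $\cK_n$ in $\cH$; in coordinates, its columns are a real basis of $\cK_n$. Define
\begin{equation}\label{e:P}
  P_n=\lim_{x\uparrow t_{n+1}}V_n\bigl(V_n^\top S_n(x)V_n\bigr)^{-1}V_n^\top S_n(x),
\end{equation}
with $P_n=0$ if $\cK_n=\{0\}$, and continue with
\begin{equation}\label{e:rec}
  H_{n+1}=H_nB_n,\qquad B_n=I-P_n+b_nP_n,\qquad b_n(z)=\frac{1-z/t_{n+1}}{1-z/t_n}.
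\end{equation}
Note that $B_n^{-1}=I-P_n+b_n^{-1}P_n$. Thus $H_n$ is a real rational function with $H_n(0)=I$. On the Riemann sphere, its poles lie among $t_1,\dots,t_{n-1}$, and those of $H_n^{-1}$ are simple and lie among $t_2,\dots,t_n$.

\begin{proposition}\label{p:schur}
The recursion is well defined: each $\cK_n$ has finite dimension, the inverse in \eqref{e:P} exists for $t_n<x<t_{n+1}$, and the limit exists and is a projection onto $\cK_n$. Moreover, for every $n$:
\begin{enumerate}[label=(\alph*)]
\item $G_n$ is holomorphic on $[0,t_n]$ and invertible on $[0,t_n)$, and $G_n^{-1}$ has at most a simple pole at $t_n$;
\item $Q_n(z)=S_n(z)/(t_n-z)$ is a Herglotz function.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction, starting from $n=0$ with $t_0=0$, $H_0=B_0=I$, $\cK_0=\{0\}$ and $P_0=0$. For $n=0$, (a) and (b) follow from Lemma~\ref{l:basic}.

Assume (a) and (b) for some $n$, and write $s=t_n$, $t=t_{n+1}$, $\cK=\cK_n$ and $Q=Q_n$. The operator $G_n(s)$ is real and differs from $A_0$ by a compact operator. So $\cK$ has finite dimension and is spanned by real vectors. The functions $Q^{\pm1}$ are holomorphic on $(s,t)$ and have at most simple poles at $t$.

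\medskip\noindent\emph{Step 1: on $(s,t)$, the form of $Q$ is positive definite on $\cK$, and that of $Q^{-1}$ is non-positive on $\cK^\perp$.}
For $n=0$ this holds because $Q^{-1}$ vanishes at $0$ and is non-increasing. Let $n\ge1$.

Take a real $a\in\cK\setminus\{0\}$. The functions $f(z)=H_n(z)a$ and $g(z)=G_n(z)a/(s-z)$ are holomorphic at $s$, and $Af=(s-z)g$. At $z=s+i\eta$, with $\eta\downarrow0$, Lemma~\ref{l:basic} gives
\[
  0\le\tIm\ip{-z^{-1}A(z)f(z)}{f(z)}=\frac\eta s\ip{g(s)}{f(s)}+o(\eta).
\]
For real $x$ we have $\ip{Q(x)a}{a}=\ip{g(x)}{f(x)}$. This function is therefore non-negative at $s$, and it is non-decreasing on $(s,t)$. It is analytic and not identically zero, since its value at $0$ is $\ip{A_0a}{a}/s$. Hence it is strictly positive on $(s,t)$.

Now take a real $a\in\cK^\perp$. The identity $G_nG_n^{-1}=I$ shows that the residue of $G_n^{-1}$ at $s$ has range in $\cK$. So $g(z)=G_n(z)^{-\top}a$ is holomorphic at $s$, as is $f(z)=(s-z)H_n(z)^{-\top}a$. We have $A^{-1}f=(s-z)g$, and at $z=s+i\eta$,
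\[
  0\le\tIm\ip{zA(z)^{-1}f(z)}{f(z)}=-\eta s\ip{g(s)}{f(s)}+o(\eta).
\]
Thus $\ip{Q(x)^{-1}a}{a}=\ip{g(x)}{f(x)}$ is non-positive at $s$. It is non-increasing on $(s,t)$, which proves the claim.

\medskip\noindent\emph{Step 2: the limit \eqref{e:P} exists.}
Write $Q$ in blocks with respect to $\cK\oplus\cK^\perp$, and set
\[
  W=\begin{pmatrix}-Q_{11}^{-1}&Q_{11}^{-1}Q_{12}\\ Q_{21}Q_{11}^{-1}&Q_{22}-Q_{21}Q_{11}^{-1}Q_{12}\end{pmatrix},
  \qquad
  P=\begin{pmatrix}I&W_{12}\\0&0\end{pmatrix}.
\]
Then $P(x)$ is the expression under the limit in \eqref{e:P}. For $x\in(s,t)$ and real vectors $a_1\in\cK$, $a_2\in\cK^\perp$, completing the square gives
\[
  \ip{W(x)(a_1+a_2)}{a_1+a_2}
  =\min_{c\in\cK\text{ real}}\bigl\{\ip{Q(x)(c+a_2)}{c+a_2}-2\ip{a_1}{c}\bigr\}.
\]
Hence $W$ is non-decreasing on $(s,t)$. Both of its diagonal blocks are non-positive by Step~1, since $W_{22}$ is the inverse of the compression of $Q^{-1}$ to $\cK^\perp$.

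Fix $x_0\in(s,t)$. As $x\uparrow t$, the positive operator $W(x)-W(x_0)$ has bounded diagonal blocks, and so it is bounded. Since $W$ is meromorphic at $t$, it is holomorphic there, and $P_n=P(t)$ exists.

We need three properties of this limit. Block multiplication gives
\[
  Q(I-P)=\diag(0,W_{22}),\quad PQ^{-1}=\diag(-W_{11},0),\quad Q=\diag(0,W_{22})+P^\top QP.
\]
The difference $P(z)-P_n$ vanishes at $t$, and the poles of $Q^{\pm1}$ there are simple. Therefore
\begin{equation}\label{e:reg}
  Q(I-P_n)\ \text{ and }\ P_nQ^{-1}\ \text{ are holomorphic at }t.
\end{equation}
Since $P(z)(I-P_n)=O(t-z)$, the third identity shows that
\begin{equation}\label{e:neg}
  (I-P_n)^\top Q(I-P_n)\le0\quad\text{at }t.
\end{equation}

\medskip\noindent\emph{Step 3: (a) holds for $n+1$.}
We have
\[
  G_{n+1}=G_n(I-P_n)+b_nG_nP_n,\qquad
  G_{n+1}^{-1}=(I-P_n)G_n^{-1}+b_n^{-1}P_nG_n^{-1},
\]
where the second terms are absent for $n=0$. Only the points $s$ and $t$ need attention. At $s$ all four terms are holomorphic: $G_n(s)P_n=0$, the residue of $G_n^{-1}$ has range in $\cK$, and $b_n^{-1}(s)=0$. At $t$, the function $H_n$ is holomorphic and invertible, and $G_n=(s-z)H_n^{-\top}Q$. By \eqref{e:reg} and $b_n(t)=0$, the function $G_{n+1}$ is holomorphic at $t$, and its inverse has at most a simple pole.

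\medskip\noindent\emph{Step 4: (b) holds for $n+1$.}
The operator $\tIm Q_{n+1}$ is real and symmetric, so it suffices to test it on a real vector $a$. Put
\[
  a_1=(s/t)P_na,\qquad a_2=(I-P_n)a,\qquad r_{ij}=\ip{Qa_i}{a_j},\qquad u=\frac{t-z}{s-z}.
\]
Then
\begin{equation}\label{e:step}
  \ip{Q_{n+1}a}{a}=u\,r_{11}+2r_{12}+u^{-1}r_{22}.
\end{equation}
The map $z\mapsto u$ preserves the upper half-plane and sends $s$, $t$ and $(s,t)$ to $\infty$, $0$ and $(-\infty,0)$. As a function of $u$, the $2\times2$ matrix $(r_{ij})$ is thus a Herglotz function, holomorphic on $(-\infty,0)$ and meromorphic at $0$ and $\infty$. It is the sum of a real Laurent polynomial and $\int(x-u)^{-1}\sigma(\dd x)$, where $\sigma$ is a real positive semidefinite matrix measure with compact support in $(0,\infty)$. By partial fractions, \eqref{e:step} equals
\[
  \int\frac{x\sigma_{11}(\dd x)+2\sigma_{12}(\dd x)+x^{-1}\sigma_{22}(\dd x)}{x-u}+\Lambda(u)
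\]
for a real Laurent polynomial $\Lambda$. The measure in the numerator is non-negative.

Since $G_n(s)a_1=0$, the functions $r_{11}$ and $r_{12}$ are holomorphic at $z=s$, while $r_{22}$ has at most a simple pole there. So \eqref{e:step} is $\gamma_1u+O(1)$ as $u\to\infty$, where $\gamma_1=r_{11}|_{z=s}\ge0$ by Step~1. In the same way, \eqref{e:reg} and \eqref{e:neg} show that it is $-\gamma_2/u+O(1)$ as $u\to0$, where $\gamma_2=-r_{22}|_{z=t}\ge0$. It follows that $\Lambda(u)=\gamma_0+\gamma_1u-\gamma_2/u$ with $\gamma_0$ real. Hence \eqref{e:step} is a Herglotz function.
\end{proof}

\subsection{Limits of the partial products}

Call a function \emph{regular} on a half-plane if it is holomorphic inside, and continuous and of polynomial growth on the closure. A \emph{factorisation} of $A$ is a pair $(G,H)$ such that $H^{\pm1}$ are regular on the left half-plane, $G^{\pm1}$ are regular on the right half-plane, $H(0)=I$, and
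\[
  A=GH^{-1}\quad\text{on }i\RR.
\]
For an $\cH$-valued function $h$ on $i\RR$, define
\[
  \cI(h)=\int_\RR\tRe\ip{A(iy)h(iy)}{h(iy)}\,\frac{\dd y}{1+y^2}.
\]
This is a non-negative quadratic form, because
\begin{equation}\label{e:accr}
  \tRe A(iy)=A_0+y\tIm M(iy)\ge A_0.
\end{equation}
A factorisation has \emph{finite energy} if $\cI(Ha)$ and $\cI(G^{-*}a)$ are finite for all $a\in\cH$.

Fix $\epsilon\in(0,t_1)$ such that $A$ is holomorphic, positive and invertible on $[-\epsilon,\epsilon]$. Below, $C$ denotes constants which do not depend on $n$.

\begin{lemma}\label{l:bounds}
\begin{enumerate}
\item There is a constant $C$ such that, on each compact subset of $\{\tRe z<\epsilon/2\}$, we have $\|H_n(z)^{\pm1}\|\le C(1+|z|)^5$ for all large $n$. The same holds for $G_n^{\pm1}$ on $\{\tRe z>-\epsilon/2\}$.
\item Let $(a_n)$ be bounded in $\cH$. If, along a subsequence, $H_na_n$ or $G_n^{-*}a_n$ converges weakly to $h$ at each point of $i\RR$, then $\cI(h)<\infty$.
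\end{enumerate}
\end{lemma}

\begin{proof}
We start on the real axis. The Herglotz function $t_nQ_n=H_n^\top AH_n/(1-z/t_n)$ is positive on $(-\epsilon,\epsilon)$ and equals $A_0$ at $0$. By (H3),
\begin{equation}\label{e:real}
  \|H_n(x)^{\pm1}\|\le C,\qquad |x|\le\epsilon/2 .
\end{equation}

Next we change variable, so that $H_n$ becomes the exact factor of a function close to $A$. The map $z_n(w)=w/(1+w/t_n)$ sends the right half-plane onto the disc with diameter $(0,t_n)$, and $\infty$ to $t_n$. Put
\[
  \tilde A_n(w)=(1+w/t_n)A(z_n(w)),\qquad \tilde H_n(w)=H_n(z_n(w)),\qquad \tilde G_n=\tilde A_n\tilde H_n .
\]
By Proposition~\ref{p:schur}(a), the functions $\tilde G_n^{\pm1}$ are holomorphic on the closed right half-plane. The functions $\tilde H_n^{\pm1}$ are holomorphic on the closed left half-plane, and all four have at most a simple pole at $\infty$. Since $\tilde A_n(w)=(1+w/t_n)A_0-wM(z_n(w))$ and $M\circ z_n$ is a Herglotz function, we get from (H2) that
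\begin{equation}\label{e:An}
  \tRe\tilde A_n(iy)\ge A_0,\qquad \|\tilde A_n(iy)\|\le C(1+y^2).
\end{equation}

Consider $\Phi_n(w)=\tilde H_n(-w)^\top\tilde G_n(w)$, which is holomorphic and invertible on the closed right half-plane. On the imaginary axis,
\begin{equation}\label{e:Phi}
  \Phi_n=\tilde H_n^*\tilde A_n\tilde H_n,\qquad
  \Phi_n^{-1}=\tilde G_n^{-1}\tilde A_n^*\tilde G_n^{-*} .
\end{equation}
The function $\Phi_n(w)-(w/t_n)S_n(t_n)$ is bounded on the half-plane, and $S_n(t_n)\ge0$ by Proposition~\ref{p:schur}(b) and (H1). The minimum principle gives $\tRe\Phi_n\ge0$ on the half-plane, and hence also $\tRe\Phi_n^{-1}\ge0$.

By \eqref{e:real}, $\|\Phi_n(\epsilon/4)^{\pm1}\|\le C$. A non-negative harmonic function dominates the Poisson integral of its boundary values. Applying this at $w=\epsilon/4$ and using \eqref{e:Phi}, we obtain
\begin{equation}\label{e:energy}
  \int_\RR\tRe\ip{\tilde A_nh}{h}(iy)\,\frac{\dd y}{1+y^2}\le C\|a\|^2
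  \qquad\text{for }h=\tilde H_na\text{ and }h=\tilde G_n^{-*}a .
\end{equation}

By \eqref{e:An} and \eqref{e:energy}, the functions $\tilde H_na$, $\tilde G_na$, $\tilde G_n^{-*}a$ and $\tilde H_n^{-*}a=\tilde A_n^*\tilde G_n^{-*}a$ have norm at most $C\|a\|$ in $L^2((1+y^2)^{-3}\dd y)$. We may replace adjoints by transposes here, which makes the functions holomorphic. After division by $(1\pm w)^3$ they are bounded in the Hardy space of the appropriate half-plane, and so
\[
  \|\tilde H_n(-w)^{\pm1}\|+\|\tilde G_n(w)^{\pm1}\|\le C(1+|w|)^3(\tRe w)^{-1/2},\qquad\tRe w>0 .
\]
In the strip $|\tRe w|<\epsilon$ we have $\tilde A_n^{\pm1}\to A^{\pm1}$ locally uniformly, and $\|A(w)^{\pm1}\|\le C(1+|w|)^2$ by (H2). On a compact subset of the strip and for large $n$, the four functions $\tilde H_n^{\pm1}$, $\tilde G_n^{\pm1}$ are holomorphic. The relation $\tilde G_n=\tilde A_n\tilde H_n$ bounds them by $C(1+|w|)^5|\tRe w|^{-1/2}$ on both sides of the axis. Averaging over discs of radius $\epsilon/4$ removes the integrable factor $|\tRe w|^{-1/2}$.

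This proves (i) for the functions with a tilde. Since $z_n(w)\to w$ locally uniformly, equicontinuity shows that removing the tildes changes each function by a quantity tending to zero in norm, locally uniformly. So (i) holds. Part (ii) follows from \eqref{e:energy} by weak lower semicontinuity and Fatou's lemma.
\end{proof}

We say that $A$ is \emph{sectorial} if $|\tIm\ip{A(iy)a}{a}|\le C\tRe\ip{A(iy)a}{a}$ for all $y$ and $a$. An even function $A$ is self-adjoint on $i\RR$, and so is sectorial.

\begin{proposition}\label{p:limit}
\begin{enumerate}
\item Suppose that $\dim\cH<\infty$. Then every subsequence of $(G_n,H_n)$ has a further subsequence which converges to a factorisation of finite energy, locally uniformly on the half-planes of Lemma~\ref{l:bounds}.
\item Suppose that $A$ is sectorial, with $\cH$ of any dimension. Then $A$ has exactly one factorisation $(G,H)$ of finite energy, and
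\[
  H(z)^\top a=\lim_{n\to\infty}B_n(z)^\top\cdots B_1(z)^\top a
\]
in norm, for all $a\in\cH$ and $\tRe z\le0$. If $A$ is even, then $G(z)=H(-z)^{-\top}A_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:bounds}, Montel's theorem and separability, any subsequence has a further subsequence along which $H_n$, $H_n^{-1}$, $G_n$ and $G_n^{-1}$ converge in the weak operator topology, locally uniformly on their half-planes. Call the limits $H$, $\check H$, $G$ and $\check G$. They are holomorphic and of polynomial growth, and $H(0)=\check H(0)=I$. On the common strip, $G=AH$ and $\check H=\check GA$. Also $\cI(Ha)$ and $\cI(\check G^*a)$ are finite for all $a$. In finite dimensions we have $\check H=H^{-1}$ and $\check G=G^{-1}$, which proves (i).

Let $A$ be sectorial. Suppose that $h$ is an $\cH$-valued function which is regular on the left half-plane, that $Ah$ extends from $i\RR$ to a regular function on the right half-plane, and that $\cI(h)<\infty$. We claim that
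\begin{equation}\label{e:liouville}
  \check Hh\equiv h(0).
\end{equation}
Indeed, $\ip{\check Hh}{a}$ on the left and $\ip{\check GAh}{a}$ on the right join to form an entire function of polynomial growth, that is, a polynomial $p$. On $i\RR$, the sector condition gives
\[
  |p|=|\ip{Ah}{\check G^*a}|\le C\bigl(\tRe\ip{Ah}{h}\bigr)^{1/2}\bigl(\tRe\ip{A\check G^*a}{\check G^*a}\bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\int|p(iy)|(1+y^2)^{-1}\dd y<\infty$. So $p$ is constant, which proves the claim.

Taking $h=Ha$ gives $\check HH=I$. Since $H$ is invertible near $0$, analytic continuation gives $H\check H=I$. Then $\check G=G^{-1}$ on the strip, and so on the whole half-plane. Thus $(G,H)$ is a factorisation of finite energy. If $(G',H')$ is another, then \eqref{e:liouville} with $h=H'a$ gives $H'=H$. This proves uniqueness.

Let $(a_n)$ be bounded. Any subsequence has a further one along which $H_na_n$ and $G_na_n$ converge weakly, and the limit $h$ of the former satisfies the hypotheses of \eqref{e:liouville}. Hence $h=Hh(0)$, where $h(0)$ is the weak limit of $a_n$. It follows that $(H_n(z)-H(z))a_n\to0$ weakly for every bounded sequence $(a_n)$. This is equivalent to strong convergence of the adjoints, and so of the transposes.

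Finally, if $A$ is even then $A(z)=A(-z)^\top$. In that case $\bigl(H(-z)^{-\top}A_0,\,G(-z)^{-\top}A_0\bigr)$ is a factorisation of finite energy, and by uniqueness it equals $(G,H)$.
\end{proof}

\section{Identification of the Wiener--Hopf factors}\label{s:ident}

We now show that the product converges to the factor that carries the probabilistic information. We begin with finitely many phases, where no sector condition is assumed.

Let $(\xi^+,J^+)$ be the ascending ladder height MAP, and define $\kappa$ by
\[
  (e^{-t\kappa(z)})_{ij}=\EE_{0,i}[e^{-z\xi^+_t};J^+_t=j],\qquad\tRe z\ge0.
\]
Define $\hat\kappa$ in the same way from the dual process. By \cite[Theorem~2.1]{DTW}, which extends \cite{DDK,Iv}, the identity \eqref{e:WH} holds for every irreducible MAP with any killing rates, once the local times are suitably normalised. A change of normalisation does not affect $\kappa(-z)^{-1}\kappa(0)$.

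The diagonal entries of $\kappa$ are Bernstein functions, and its other entries are bounded. For a reversible meromorphic MAP, $F(0)$ is invertible, and hence so is $\kappa(0)$. It follows that $\kappa_{jj}(0)>0$, and that $\kappa^{-1}$ is the Laplace transform of a finite matrix measure, the potential measure of the ladder MAP. The same statements hold for $\hat\kappa$. Therefore
\[
  H^\circ(z)=\kappa(-z)^{-1}\kappa(0),\qquad G^\circ(z)=\hat\kappa(z)^\top\Delta\,\kappa(0)
\]
is a factorisation of $A=-\Delta F$. The functions $H^\circ$ and $(G^\circ)^{-1}$ are bounded, and their inverses are $O(1+|z|)$.

\begin{lemma}\label{l:finite}
The factorisation $(G^\circ,H^\circ)$ has finite energy.
\end{lemma}
\begin{proof}
Let $\Phi(w)=H^\circ(-w)^\top G^\circ(w)$. Both $\Phi$ and $\Phi^{-1}$ are $O(1+|w|)$ on the right half-plane. Integrating $\Phi(w)^{\pm1}/(1-w^2)$ round a large half-disc shows that $\int_{-Y}^Y\Phi(iy)^{\pm1}(1+y^2)^{-1}\dd y$ is bounded in $Y$. Now take real parts and use the analogue of \eqref{e:Phi}.
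\end{proof}

The next lemma describes the only way in which two such factorisations can differ.

\begin{lemma}\label{l:drift}
Let $c\in\CC^N\setminus\{0\}$ and $h(z)=\kappa(-z)^{-1}c$. If $\int_\RR\tRe\ip{Ah}{h}(iy)\,\dd y<\infty$, then some $\xi^{(j)}$ has bounded variation and strictly positive drift.
\end{lemma}
\begin{proof}
By \eqref{e:accr}, $h$ is square integrable on $i\RR$. It is also uniformly continuous, being the Fourier transform of a finite measure, so it tends to zero. Choose $j$ with $c_j\ne0$. The off-diagonal entries of $\kappa$ are bounded, so $\kappa_{jj}(-iy)h_j(iy)\to c_j$ as $|y|\to\infty$. On $i\RR$, the off-diagonal entries of $A$ are bounded and the diagonal ones have positive real part. We conclude that
\begin{equation}\label{e:two}
  \int_\RR\frac{\dd y}{|\kappa_{jj}(iy)|^2}<\infty,\qquad
  \int_\RR\frac{\tRe A_{jj}(iy)}{|\kappa_{jj}(iy)|^2}\,\dd y<\infty .
\end{equation}
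Since $\kappa_{jj}(iy)=O(1+|y|)$, the function $y^{-2}\tRe A_{jj}(iy)$ is integrable at infinity. By the Lévy--Khintchine formula and Fubini's theorem, $\xi^{(j)}$ has bounded variation. Let $\gamma$ be its drift.

By \eqref{e:WH},
\begin{equation}\label{e:diag}
  A_{jj}(iy)=\varpi_j\hat\kappa_{jj}(iy)\kappa_{jj}(-iy)+O(1).
\end{equation}
Together with \eqref{e:two}, this shows that $\varphi=\hat\kappa_{jj}/\kappa_{jj}$ has integrable real part on $i\RR$. The difference between $\tRe\varphi$ and the Poisson integral of its boundary values is harmonic and $O(1+|w|)$ on the right half-plane, and it vanishes on the boundary. By reflection it is a multiple of $\tRe w$. The first part of \eqref{e:two} shows that $\kappa_{jj}$ is unbounded, so $\varphi(x)=o(x)$ as $x\to+\infty$, and the multiple is zero.

The Poisson integral of an integrable function is $O(1/x)$ at $x>0$. Hence $\varphi(x)=O(1/x)$. As $\hat\kappa_{jj}(x)\ge\hat\kappa_{jj}(0)>0$, the Bernstein function $\kappa_{jj}$ has a drift $\mathtt d>0$. Dividing \eqref{e:diag} by $-iy\varpi_j$ and letting $y\to\infty$, we find that $\hat\kappa_{jj}(iy)\to\gamma/\mathtt d$. Since $\tRe\hat\kappa_{jj}(iy)\ge\hat\kappa_{jj}(0)$, it follows that $\gamma>0$.
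\end{proof}

We can now prove parts (i) and (ii) of Theorem~\ref{t:main}. The reality of the poles was shown in Lemmas~\ref{l:basic} and~\ref{l:map}.

\begin{theorem}\label{t:map}
Let $(\xi,J)$ be a reversible meromorphic MAP. Suppose that the drifts of those components $\xi^{(j)}$ which have bounded variation are all non-negative, or all non-positive. Define $B_n$ by \eqref{e:P} and \eqref{e:rec} with $A=-\Delta F$. Then
\[
  H(z)=\lim_{n\to\infty}B_1(z)\cdots B_n(z)
\]
exists locally uniformly on $\CC\setminus\{t_1,t_2,\dots\}$, and
\begin{align*}
  \kappa(-z)^{-1}\kappa(0)&=H(z), &&\tRe z\le0,\\
  \hat\kappa(z)^\top\Delta\,\kappa(0)&=-\Delta F(z)H(z), &&\tRe z\ge0 .
\end{align*}
In particular, this holds for the Lamperti--Kiu transform of the stable process killed at rate \eqref{e:omega}.
\end{theorem}

\begin{proof}
Let $(G,H)$ be a subsequential limit as in Proposition~\ref{p:limit}(i). We show that it equals $(G^\circ,H^\circ)$. The whole sequence then converges, and the relation $H_n=A^{-1}G_n$ extends the convergence of $H_n$ to the right half-plane.

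The functions $(H^\circ)^{-1}H$ and $(G^\circ)^{-1}G$ agree on $i\RR$, so they define a matrix polynomial $U$ with $U(0)=I$. For the same reason, $U^{-1}$ is a polynomial. On the imaginary axis,
\[
  \|U(iy)\|\le C(1+|y|)\|H(iy)\|,\qquad \|U(iy)^{-1}\|\le C(1+|y|)\|G(iy)^{-1}\|.
\]
Since $(G,H)$ has finite energy, both $\|U^{\pm1}\|^2$ are integrable against $(1+y^2)^{-2}\dd y$. So both polynomials have degree at most one: $U=I+zL$ and $U^{-1}=I-zL$ for some matrix $L$.

Suppose that $L\ne0$, and choose $a$ with $La\ne0$. By Lemma~\ref{l:finite}, the function $zH^\circ La=Ha-H^\circ a$ has finite $\cI$. So Lemma~\ref{l:drift} applies with $c=\kappa(0)La$, and some component has bounded variation and strictly positive drift.

Next choose $a$ with $L^*a\ne0$. On the imaginary axis,
\[
  G^{-*}a-(G^\circ)^{-*}a=z\,\hat\kappa(-z)^{-1}\hat c,\qquad \hat c=\Delta^{-1}\kappa(0)^{-\top}L^*a\ne0,
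\]
and this function also has finite $\cI$. The function $A(-z)^\top=\kappa(z)^\top\Delta\,\hat\kappa(-z)$ has the same real part as $A$ on $i\RR$, and its diagonal entries correspond to the processes $-\xi^{(j)}$. The proof of Lemma~\ref{l:drift}, with $\kappa$ and $\hat\kappa$ exchanged, gives a component with bounded variation and strictly negative drift.

This contradicts the hypothesis, so $L=0$. The final assertion follows from Lemma~\ref{l:stable}.
\end{proof}

\begin{remark}\label{r:passage}
The usual identities for the ladder MAP can now be written in terms of the product. Let $\bar\xi$ be the supremum of $\xi$ before it is killed, and let $\tau_x$ be the first passage time above $x$. For $p>r\ge0$,
\begin{gather*}
  \EE_{0,i}[e^{-p\bar\xi}]=\sum_jH(-p)_{ij},\\
  \int_0^\infty e^{-px}\,\EE_{0,i}\bigl[e^{-r(\xi_{\tau_x}-x)};J_{\tau_x}=j\bigr]\,\dd x
  =\frac{\bigl(I-H(-p)H(-r)^{-1}\bigr)_{ij}}{p-r}.
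\end{gather*}
The first holds because the row sums of $\kappa(0)$ are the killing rates of the ladder MAP. The second follows by applying the strong Markov property at first passage to the part of the ladder potential measure above $x$.
\end{remark}

\begin{remark}\label{r:sharp}
The theorem can fail when there are opposite drifts. Take
\[
  F(z)=\begin{pmatrix}z-5&3\\3&-z-5\end{pmatrix},\qquad t_1=4.
\]
The vectors $v=(3,1)^\top$ and $v'=(1,3)^\top$ are orthogonal for every form $F(x)$, and $F(4)v=0$. So every $P_n$ is the projection $P$ onto $v$ along $v'$, and the product equals $I-P+P/(1-z/4)$. As $z\to-\infty$, this tends to a matrix whose range is spanned by $v'$. But the first row of $\kappa(-z)^{-1}\kappa(0)$ tends to zero, because $\xi$ increases at once in phase $1$.
\end{remark}

We turn to part (iii) of Theorem~\ref{t:main}. Let $X$ now be the isotropic stable process, and let $\Omega$, $k$, $\cH$ and $A$ be as in \eqref{e:Acone}. Put
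\[
  D=\{x\in\RR^d:0<|x|<1,\ x/|x|\in\Omega\}.
\]
Let $T_D$ be the first time at which $X$ leaves $D$ or is killed at rate $k(x/|x|)|x|^{-\alpha}$. For real $\phi\in L^2(\Omega)$ and $p>0$, set
\[
  \phi_p(x)=|x|^{p-(d+\alpha)/2}\phi(x/|x|),
\]
and let $\phi^\flat\in\cH$ represent the bounded functional $a\mapsto\int_\Omega a\phi$. The formula below is a Mellin transform of the Green function in both radial variables, and so determines it.

\begin{theorem}\label{t:cone}
Define $B_n$ by \eqref{e:P} and \eqref{e:rec} from the function \eqref{e:Acone}. The limits $H(z)^\top a=\lim_nB_n(z)^\top\cdots B_1(z)^\top a$ exist in $\cH$ for all $a\in\cH$ and $\tRe z\le0$, and
\[
  A(z)=H(-z)^{-\top}H(z)^{-1},\qquad z\in i\RR.
\]
For all real $\phi,\psi\in L^2(\Omega)$ and $p,q>0$,
\[
  \int_D\phi_p(x)\,\EE_x\biggl[\int_0^{T_D}\psi_q(X_t)\,\dd t\biggr]\dd x
  =\frac{\ip{H(-p)^\top\phi^\flat}{H(-q)^\top\psi^\flat}}{p+q}.
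\]
\end{theorem}

\begin{proof}
The convergence and the factorisation follow from Lemma~\ref{l:cone} and Proposition~\ref{p:limit}(ii).

We use two standard facts \cite[\S\S1.5, 4.4, 6.1]{FOT}. The process killed at $T_D$ is symmetric, and its Dirichlet form is the closure of $\cE$ on $C_c^\infty(D)$. For a locally integrable $g\ge0$, the quantity
\[
  \int_Dg(x)\,\EE_x\biggl[\int_0^{T_D}g(X_t)\,\dd t\biggr]\dd x
\]
is the squared norm of the functional $u\mapsto\int ug$ on $C_c^\infty(D)$, with respect to $\cE(u,u)^{1/2}$. By polarisation and linearity, it suffices to show that the functionals given by $\phi_p$ and $\psi_q$ are bounded, and to compute their inner product.

Let $\mathbb H_-$ and $\mathbb H_+$ be the $\cH$-valued Hardy spaces of the left and right half-planes, with squared norm $\frac1{2\pi}\int\|\eta(iy)\|^2\dd y$. They consist of the transforms of square integrable functions carried by $(-\infty,0]$ and $[0,\infty)$ respectively. For $u\in C_c^\infty(D)$, the function $\hat f$ in \eqref{e:mellin} decays rapidly on the left half-plane. Since $A=H^{-*}H^{-1}$ on $i\RR$, the map
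\[
  u\longmapsto\eta=H^{-1}\hat f
\]
is an isometry from $(C_c^\infty(D),\cE)$ into $\mathbb H_-$.

We claim that its range is dense. The closure of the range contains $\hat\chi H^{-1}a$ for all $\chi\in C_c^\infty(-\infty,0)$ and $a\in\cH$. Let $\eta\in\mathbb H_-$ be orthogonal to these functions. Then $H(-z)^{-\top}\eta(z)$, $z\in i\RR$, is the transform of a distribution carried by $[0,\infty)$. For large $m$ it follows that $(1+z)^{-m}H(-z)^{-\top}\eta(z)\in\mathbb H_+$. We multiply by $(1+z)^{-m}H(-z)^\top$, which is bounded and holomorphic on the right half-plane, and get $(1+z)^{-2m}\eta\in\mathbb H_+$. So the inverse transform of $\eta$ is carried by $[0,\infty)$. It is also a square integrable function carried by $(-\infty,0]$, and hence $\eta=0$.

In polar coordinates,
\[
  \int_Du\,\phi_p=\ip{\hat f(-p)}{\phi^\flat}=\ip{\eta(-p)}{H(-p)^\top\phi^\flat}.
\]
By Cauchy's formula, this functional is represented in $\mathbb H_-$ by $z\mapsto H(-p)^\top\phi^\flat/(p-z)$. The scalar functions $1/(p-z)$ and $1/(q-z)$ have inner product $1/(p+q)$, and the formula follows.
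\end{proof}

\section{Remark on the optimal stopping problem}\label{s:stop}

We return to the setting of \cite{SWX}, in which $X$ is one-dimensional, $k_+=0$ and $k_-=k$. That paper works with the Lévy process obtained by watching $\xi$ only in the phase $+$. Comparing potential measures shows that its Laplace exponent $\psi$ satisfies $1/\psi=(F^{-1})_{++}$. In the notation of \eqref{e:F0},
\begin{equation}\label{e:psi}
  \psi(z)=F^0_{++}(z)-\frac{F^0_{+-}(z)F^0_{-+}(z)}{F^0_{--}(z)-k}.
\end{equation}
The exponent derived in \cite[\S2]{SWX} is instead
\[
  F^0_{++}(z)-(1-p)\frac{F^0_{+-}(z)F^0_{-+}(z)}{F^0_{--}(z)},\qquad 1-p=\frac{F^0_{--}(0)}{F^0_{--}(0)-k}.
\]
The two agree at $z=0$, but are different functions. The derivation there treats the survival of a negative excursion as independent of the point at which the excursion ends, whereas both depend on its path. The double hypergeometric exponent of \cite{SWX} describes a process killed with a fixed probability $p$ at each passage below zero.

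The form of the optimal rule for $r>0$ is unaffected, and the threshold can be read from \eqref{e:psi}. By Lemma~\ref{l:basic}, $-z/\psi(z)$ is a Herglotz function, and hence so is $\psi(z)/z$. It is meromorphic on $\CC$, so $(\psi(z)-\psi(0))/z$ has the form \eqref{e:M}, and Theorem~\ref{t:map} applies with $N=1$. Let $\zeta_1<\beta_1<\zeta_2<\cdots$ be the positive zeros and poles of $\psi$. Let $T$ be the killing time and $\bar X=\sup_{t<T}X_t$. Remark~\ref{r:passage} and analytic continuation give
\[
  m_r:=\EE_1[\bar X^r]=\prod_{n\ge1}\frac{1-r/\beta_n}{1-r/\zeta_n},\qquad 0<r<\zeta_1 .
\]

Now Mordecki's argument \cite{Mo} applies. Let $K>0$ and $x>0$, and let $\tau$ be a stopping time. On $\{\tau<T,\,X_\tau>0\}$, scaling shows that $X_\tau^r-K$ is the conditional expectation at time $\tau$ of $(\sup_{\tau\le t<T}X_t)^r/m_r-K$. Therefore
\[
  \EE_x\bigl[(X_\tau^r-K)^+;\,\tau<T,\,X_\tau>0\bigr]\le\EE_x\bigl[(\bar X^r/m_r-K)^+\bigr].
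\]
Equality holds when $\tau$ is the first entrance time into $[b^*,\infty)$, where $b^*=(Km_r)^{1/r}$. Indeed, the supremum after that time is $\bar X$ if $\tau<T$, and $\bar X\le b^*$ otherwise.

A gain function which makes stopping worthwhile in several phases will in general lead to a different threshold in each. Theorem~\ref{t:map} describes passage over a common level, and we have not treated unequal levels. We have also not treated non-reversible modulators, for which the roots of $\det F$ need not be real.

\end{document}
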